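\documentclass[leqno,twoside,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\e}{\varepsilon}
\newcommand{\Det}{{\mathcal{D}et}\,}
\newcommand{\area}{\mathrm{area}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\m}{\mathfrak m}
\newcommand{\EE}{\mathcal E}
\newcommand{\res}{\,\llcorner\,}

\begin{document}

\title[The extrinsic curvature of $C^{1,\alpha}$ surfaces]
{The extrinsic curvature of $C^{1,\alpha}$ surfaces\\ with curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
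We prove that a surface in $\R^3$ of class $C^{1,\alpha}$, $\alpha>2/3$, whose intrinsic curvature is bounded below has bounded extrinsic curvature in the sense of Pogorelov, and that the positive and negative parts of the two curvatures agree. The intrinsic curvature may change sign and may have a singular part. The lower bound cannot be replaced by integrability: for every $\alpha<1$ and $p<(1+\alpha)/(2\alpha)$ there is a $C^{1,\alpha}$ graph with Gauss curvature in $L^p$ whose Gauss map has infinite area. The proof reduces the problem to the very weak Monge--Amp\`ere equation, and then to an area estimate for continuous families of disjoint segments in $\R^3$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

Gauss measured the curvature of a piece of surface by the area that its unit normal $n$ sweeps out on the sphere. His Theorema Egregium says that the metric determines this area. For a smooth surface and a Borel subset $A$,
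\begin{equation}\label{gauss}
\int_{\Sph}\#\big(A\cap n^{-1}(\xi)\big)\,d\xi=\int_A|K|\,d\,\area .
\end{equation}
Neither side involves second derivatives of the immersion. Pogorelov \cite[Chapter IX]{Po} developed the theory of those $C^1$ surfaces for which the left side is finite, the surfaces of \emph{bounded extrinsic curvature}. He showed that their metrics have bounded curvature in the sense of Alexandrov, and that much of classical surface theory holds for them.

In rigidity problems one is given the metric, and needs the opposite implication. For $C^1$ surfaces it is false, by the theorem of Nash and Kuiper \cite{Na,Ku}. Pakzad \cite{Pa} asks how much regularity of the surface and of its metric makes the two curvatures agree. We study the part of this question that concerns the metric: {\bf which bounds on the intrinsic curvature of a $C^{1,\alpha}$ surface force its extrinsic curvature to be bounded?}

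\subsection{Recent developments}

For small $\alpha$ no bound suffices. Borisov \cite{Bo2} constructed $C^{1,\alpha}$ surfaces with analytic metric and unbounded extrinsic curvature, and Cao, Hirsch and Inauen \cite{CHI} extended the Nash--Kuiper theorem for surfaces to all $\alpha<1/3$.

For $\alpha>2/3$, bounded extrinsic curvature was proved for $C^2$ metrics with $K>0$ by Borisov \cite{Bo1} and by Conti, De Lellis and Sz\'ekelyhidi \cite{CDS}. De Lellis and Pakzad \cite{DP} treated flat metrics. They gave a distributional meaning to the second fundamental form and its structure equations, and so reduced the problem to the very weak Monge--Amp\`ere equation studied by Lewicka and Pakzad \cite{LP}. Pakzad \cite{Pa} then covered $C^{1,\alpha}$ metrics with nonnegative distributional curvature. Counterparts in fractional Sobolev spaces were obtained for $K=0$ by Li, Pakzad and Schikorra \cite{LPS}, and for smooth metrics with $K\ge0$ by Newell and Nguyen \cite{NN}.

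All these results assume that the curvature does not change sign, and the lack of a statement for general curvature is noted in \cite[Section 1.3]{LP}. The sign matters because the arguments rest on a formula for the Brouwer degree of $n$. The degree does not see preimages of index zero, whereas the left side of \eqref{gauss} counts them. For general H\"older maps such preimages can cover a set of positive area, as is pointed out in \cite{DP} on the basis of \cite{MM}. We show that this really happens for Gauss maps of surfaces with integrable curvature, and that a lower curvature bound controls it.

\subsection{The main results}

Throughout, $2/3<\alpha<1$, H\"older regularity is meant locally, and $M$ is an oriented surface without boundary.

Let $F$ be a continuous map between oriented surfaces. If $x$ is isolated in its fiber $F^{-1}(F(x))$, the \emph{index} of $F$ at $x$ is the local degree there. We write $I_k(F)$ for the set of such points with index $k$.

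\begin{definition}
Let $u:M\to\R^3$ be a $C^1$ immersion with Gauss map $n$. Its \emph{absolute extrinsic curvature} is the Borel measure
$$
\sigma(A):=\int_{\Sph}\#\big(A\cap n^{-1}(\xi)\big)\,d\xi .
$$
We say that $u$ has \emph{bounded extrinsic curvature} if $\sigma$ is finite on compact sets.
\end{definition}

This is the local form of Pogorelov's condition; see \cite[p.~590]{Po}. In his terminology $I_1(n)$, $I_0(n)$ and $I_{-1}(n)$ consist of the elliptic, parabolic and hyperbolic points.

\begin{definition}
Let $u:M\to\R^3$ be a $C^{1,\alpha}$ immersion. Its induced metric is H\"older continuous, so by the Korn--Lichtenstein theorem \cite{Ch} it has the form $e^{2h}|dx|^2$ in suitable charts of class $C^{1,\alpha}$. The \emph{intrinsic curvature} of $u$ is the distribution $\omega:=-\Delta h\,dx$.
\end{definition}

The transition maps between these charts are holomorphic, so $\omega$ is well defined. For a $C^2$ metric $\omega=K\,\area$. When $\omega$ is a measure, it is Alexandrov's curvature measure \cite{Re}.

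\begin{theorem}\label{main}
Let $u\in C^{1,\alpha}(M,\R^3)$ be an immersion with $\omega\ge-\kappa\,\area$ for some $\kappa\ge0$. Then $u$ has bounded extrinsic curvature. The measure $\sigma$ is concentrated on $I_1(n)\cup I_0(n)\cup I_{-1}(n)$, and
\begin{equation}\label{decomp}
\sigma\res I_1(n)=\omega^+,\qquad \sigma\res I_{-1}(n)=\omega^-,\qquad \sigma\res I_0(n)\le C\kappa\,\area,
\end{equation}
where $C$ is an absolute constant. If the density of $\omega^-$ is continuous at almost every point, then $\sigma=|\omega|$.
\end{theorem}

No regularity of the metric is assumed beyond that inherited from $u$, and $\omega^+$ may be singular. The theorem is local. In particular, \eqref{gauss} holds for every $C^{1,\alpha}$ isometric immersion of a $C^2$ metric, whatever the sign of $K$.

The lower bound cannot be weakened to Alexandrov's condition that $\omega$ be a measure, however close $\alpha$ is to $1$.

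\begin{theorem}\label{example}
Let $1\le p<\frac{1+\alpha}{2\alpha}$. There is a compactly supported $v\in C^{1,\alpha}(\R^2)$ whose graph has intrinsic curvature $\omega=K\,\area$ with $K\in L^p$, and whose Gauss map takes every value in a nonempty open set uncountably many times. This graph does not have bounded extrinsic curvature.
\end{theorem}

\begin{remark}
We do not know whether $K\in L^p$ implies bounded extrinsic curvature when $\frac{1+\alpha}{2\alpha}\le p<\infty$, nor whether the continuity assumption in the last statement of Theorem \ref{main} can be dropped. We do not lower the exponent $2/3$.
\end{remark}

Following the strategy of \cite{DP}, we derive a weak Gauss equation and pass to a scalar problem. As in \cite{Pa,NN}, the scalar unknown is a function $v$ whose graph is the surface. Its very weak Hessian determinant is the distribution
$$
\Det D^2v:=-\tfrac12\,\mathrm{curl}\,\mathrm{curl}\,(\nabla v\otimes\nabla v).
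$$

\begin{theorem}\label{MA}
Let $\Omega\subset\R^2$ be open and let $v\in C^{1,\alpha}(\Omega)$ satisfy $\mu:=\Det D^2v\ge-\lambda^2$ for some $\lambda\ge0$. Write $I_k=I_k(\nabla v)$ and
$$
\nu(A):=\int_{\R^2}\#\big(A\cap(\nabla v)^{-1}(y)\big)\,dy .
$$
Then $\nu$ is a Radon measure concentrated on $I_1\cup I_0\cup I_{-1}$, and
$$
\nu\res I_1=\mu^+,\qquad \nu\res I_{-1}=\mu^-,\qquad \nu\res I_0\le C\lambda^2\,dx
$$
with an absolute constant $C$.
\end{theorem}

The proof uses the maps
\begin{equation}\label{Fdelta}
F_\delta(x):=\nabla v(x)+\delta x^\perp,\qquad x^\perp:=(-x_2,x_1),
\end{equation}
whose Jacobian is $\mu+\delta^2$. This perturbation is due to Kirchheim \cite{Ki}. In \cite{LP,DP,Pa} one lets $\delta\to0$, which requires $\mu\ge0$. We use instead all \emph{large} $\delta$ at once, and show that these maps are injective on a common neighborhood of each point. Thus the lines $\delta\mapsto(\delta,F_\delta(x))$ in $\R^3$ can meet only for $\delta$ in a bounded interval. After a projective change of coordinates they form a family of disjoint segments whose directions are given by $\nabla v$. The main new ingredient is the following estimate for such families, which needs only continuity.

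\begin{theorem}\label{segments}
Let $\Omega\subset\R^2$ be open and let $w:\Omega\to\R^2$ be continuous. Assume that $G_t(x):=x+t\,w(x)$ is injective for every $t\in[-1,1]$. Then, with an absolute constant $C$,
$$
|w(\Omega)|\le C\big(|G_{-1/2}(\Omega)|+|\Omega|+|G_{1/2}(\Omega)|\big).
$$
\end{theorem}

Theorem \ref{segments} is proved in Section \ref{sec:seg}. Section \ref{sec:tool} collects what we need about Jacobians of H\"older maps. Theorems \ref{MA}, \ref{main} and \ref{example} are proved in Sections \ref{sec:MA}, \ref{sec:main} and \ref{sec:ex} respectively. Appendix \ref{app} contains a by-product: the convexity theorem announced in \cite[Theorem 1.4]{LP}, which \cite{Pa} records as open on general domains.

\section{Preliminaries: Families of disjoint segments}\label{sec:seg}

In this section $c$, $C$ and $N$ are positive absolute constants. We will cover the image of $w$ by thin convex sets, and match them with disjoint ellipses of comparable area in the images of the maps $G_s$. The selection uses an engulfing property, as in the covering theory of Caffarelli and Guti\'errez \cite{CG} for sections of convex functions. Here engulfing comes from planar topology.

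\subsection{Two facts on planar convex sets}

Let $E=-E$ be a convex body and let $\|\cdot\|_E$ be the norm with unit ball $E$. For $a\in\R^2$,
\begin{equation}\label{det}
\tfrac14|E|\,\|a\|_E\le\max_{b\in E}|\det(a,b)|\le\tfrac12|E|\,\|a\|_E .
\end{equation}
Indeed, let $a\in\partial E$ and let $d$ be the maximum. The parallelogram with vertices $\pm a,\pm b$ lies in $E$ and has area $2|\det(a,b)|$. On the other hand, $E$ lies in the parallelogram of area $4d$ bounded by the lines $\det(a,\cdot)=\pm d$ and by two parallel support lines at $\pm a$. It follows from \eqref{det} that for symmetric convex bodies
\begin{equation}\label{nested}
E'\subset E\quad\Longrightarrow\quad E\subset 2\,\frac{|E|}{|E'|}\,E' .
\end{equation}

Let $A\subset\R^2$ be nonempty, bounded, open and connected, with closed convex hull $H$. By John's theorem there are a point $z_A$ and a closed ellipse $\EE_A$ centered at $0$ such that
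$$
z_A+\EE_A\subset H\subset z_A+2\EE_A .
$$
We call $T_A:=z_A+\frac12\EE_A$ the \emph{core} of $A$. It need not meet $A$.

\begin{lemma}\label{cross}
Let $A,A'$ be disjoint sets as above. If $T_A\cap T_{A'}\ne\emptyset$ and $|\EE_{A'}|\le|\EE_A|$, then $\EE_{A'}\subset10\,\EE_A$.
\end{lemma}

\begin{proof}
After an affine map, $z_A+\EE_A$ is the unit disk, and $\EE_{A'}$ has horizontal semi-axis $L$ and vertical semi-axis $l\le L$, with $Ll\le1$. Suppose that $L>10$. Since the cores meet, the coordinates of $z_{A'}$ are at most $(L+1)/2$ and $(l+1)/2$ in absolute value. Hence the hull of $A'$ lies in $\{|x_2|\le 3/4\}$, and contains a point with $x_1>4$ and a point with $x_1<-4$. So $A'$ contains a path in $\{|x_2|\le3/4\}$ from $x_1=-3$ to $x_1=3$. In the same way $A$ contains a path in $\{|x_1|\le2\}$ from $x_2=-7/8$ to $x_2=7/8$. Two such paths intersect, which is a contradiction.
\end{proof}

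\subsection{The estimate at unit scale}

Put $S:=\{-\frac12,0,\frac12\}$. By invariance of domain each $G_s$ is an open map.

\begin{proposition}\label{unit}
Under the assumptions of Theorem \ref{segments}, suppose that $\overline B_3\subset G_s(\Omega)$ for all $s\in S$. Let $O_r:=\{x\in\Omega:\ |x|<r,\ |w(x)|<r\}$. Then
$$
|w(O_1)|\le C\sum_{s\in S}|G_s(O_N)| .
$$
\end{proposition}

\begin{proof}
Finitely many components $W_i$ of $O_2$ meet the compact set $\overline{O_1}$. Choose $x_i\in W_i\cap\overline{O_1}$. In Steps 1 and 2 we fix $i$ and write
$$
W=W_i,\qquad \xi(z)=z-x_i,\qquad \eta(z)=w(z)-w(x_i).
$$
Let $E=E_i$ be the convex hull of the vectors $\pm\xi(z)$ and $\pm\eta(z)$, $z\in\overline W$. It is a symmetric convex body in $\overline B_3$, and
\begin{equation}\label{incl}
w(\overline W)\subset w(x_i)+E,\qquad G_s(\overline W)\subset G_s(x_i)+\tfrac32E\quad(s\in S).
\end{equation}

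\smallskip
\emph{Step 1. For some $s\in S$, the convex hull $H$ of $G_s(\overline W)$ satisfies $|H|\ge c|E|$.}

If $x_i+\frac1{100}E\subset W$, take $s=0$. Otherwise there is $z_0\in\partial W$ with $\|\xi(z_0)\|_E\le\frac1{100}$. Then $|z_0|<2$, so $|w(z_0)|=2$. Hence $|\eta(z_0)|\ge1$ and $\|\eta(z_0)\|_E\ge\frac13$. By \eqref{det} the maximum of $|\det(\eta(z_0),\cdot)|$ on $E$ is at least $|E|/12$. It is attained at $\xi(z_1)$ or at $\eta(z_1)$ for some $z_1\in\overline W$. For one of the two values $s=\pm\frac12$, the vector $b=\xi(z_1)+s\eta(z_1)$ therefore satisfies $|\det(\eta(z_0),b)|\ge|E|/24$. Since $\|b\|_E\le\frac32$, \eqref{det} also gives $|\det(\xi(z_0),b)|\le|E|/100$. Thus
$$
\big|\det\big(\xi(z_0)+s\eta(z_0),\,b\big)\big|\ge\Big(\frac1{48}-\frac1{100}\Big)|E| .
$$
The left side is twice the area of the triangle with vertices $G_s(x_i)$, $G_s(z_0)$, $G_s(z_1)$. This proves the claim.

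Fix such an $s=s_i$. Let $\EE=\EE_i$ and $T=T_i$ be the ellipse and the core of $G_s(W)$. By \eqref{incl} we have $H-H\subset3E$. Together with Step 1 and \eqref{nested} this gives
\begin{equation}\label{comp}
cE\subset\EE\subset\tfrac32E .
\end{equation}
Note also that $T\subset H\subset\overline B_3\subset G_s(\Omega)$.

\smallskip
\emph{Step 2. If $z\in\Omega$ and $G_s(z)\in T$, then $\|\eta(z)\|_E\le C$.}

We may assume $\|\eta(z)\|_E\ge7$. For $z'\in\overline W$ we then have
$$
\|w(z)-w(z')\|_E\ge6,\qquad \|G_s(z)-G_s(z')\|_E\le3 .
$$
Consider $D(z'):=\det\big(w(z)-w(z'),\,G_s(z)-G_s(z')\big)$. If $D(z')=0$, then
$$
G_s(z)-G_s(z')=\tau\,\big(w(z)-w(z')\big)\quad\text{with }|\tau|\le\tfrac12 .
$$
This says that $G_{s-\tau}(z)=G_{s-\tau}(z')$, which is impossible because $z\ne z'$. So $D$ has constant sign on the connected set $\overline W$. We assume $D>0$, the other case being symmetric. By \eqref{det},
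$$
\det\big(\eta(z),G_s(z)-G_s(z')\big)>\det\big(\eta(z'),G_s(z)-G_s(z')\big)\ge-\tfrac32|E| .
$$
Taking convex combinations, we get $\det(\eta(z),b)\ge-\frac32|E|$ for all $b\in G_s(z)-H$. Since $G_s(z)\in T$, this set contains $\frac12\EE$, and hence the symmetric set $cE$. Now \eqref{det} proves the claim.

In particular $|w(z)|\le1+3C$ and $|z|\le3+\frac12|w(z)|$. Therefore
\begin{equation}\label{coreN}
T_i\subset G_{s_i}(O_N).
\end{equation}

\smallskip
\emph{Step 3. Selection.}

Suppose that $i\ne j$, $s_i=s_j=s$, $|\EE_j|\le|\EE_i|$ and $T_i\cap T_j\ne\emptyset$. The sets $G_s(W_i)$ and $G_s(W_j)$ are disjoint, so Lemma \ref{cross} and \eqref{comp} give $E_j\subset CE_i$. Choose $z$ with $G_s(z)\in T_i\cap T_j$, and apply Step 2 to both indices. We obtain $w(x_j)-w(x_i)\in CE_i$. By \eqref{incl},
\begin{equation}\label{engulf}
w(W_j)\subset w(x_i)+CE_i .
\end{equation}
For each $s$, go through the indices with $s_i=s$ in order of decreasing $|\EE_i|$, and keep an index if its core misses the cores already kept. Let $\mathcal I_s$ be the set of kept indices. By \eqref{engulf}, \eqref{comp} and \eqref{coreN},
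$$
|w(O_1)|\le C\sum_{s\in S}\sum_{i\in\mathcal I_s}|E_i|\le C\sum_{s\in S}\sum_{i\in\mathcal I_s}|T_i|\le C\sum_{s\in S}|G_s(O_N)| .
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{segments}]
Let $Z\subset\Omega$ be compact. Choose $r>0$ such that $\overline B_{3r}(G_s(x))\subset G_s(\Omega)$ for all $x\in Z$ and $s\in S$. Give $\Omega$ the distance $\max\{|x-x'|,|w(x)-w(x')|\}$, and denote its open balls by $O_\rho(x)$. Let $\{z_k\}$ be a maximal subset of $Z$ with mutual distances at least $r$. The balls $O_r(z_k)$ cover $Z$. The balls $O_{Nr}(z_k)$ have overlap at most $C$, by volume comparison in $\R^4$. Proposition \ref{unit}, applied to $x\mapsto (w(z_k+rx)-w(z_k))/r$, gives
$$
|w(O_r(z_k))|\le C\sum_{s\in S}|G_s(O_{Nr}(z_k))| .
$$
Each $G_s$ is injective, so summing over $k$ yields $|w(Z)|\le C\sum_s|G_s(\Omega)|$. Finally we exhaust $\Omega$ by compact sets.
\end{proof}

\section{A toolbox for Jacobians of H\"older maps}\label{sec:tool}

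\subsection{The distributional Jacobian}

The material of this subsection is known; see \cite{Zu,BN,GO}, and \cite{CDS,LP} for the degree formula. Let $\Omega\subset\R^2$ be open. We say that $f_k\to f$ \emph{admissibly} if the convergence is locally uniform and the $C^{0,\alpha}$ norms are locally bounded. For compactly supported functions we also require the supports to stay in one compact subset of $\Omega$. Mollifications converge admissibly, and admissible convergence is preserved by products and by composition with smooth maps.

\begin{lemma}\label{tri}
The integral $\int f_0\,df_1\wedge df_2$ extends from $C^1$ functions to $f_0\in C_c^{0,\alpha}(\Omega)$ and $f_1,f_2\in C^{0,\alpha}(\Omega)$, continuously under admissible convergence. If $f_0$ is supported in $B_1$ and $B_2\subset\Omega$, its absolute value is at most $C(\alpha)\prod_i\|f_i\|_{C^{0,\alpha}(B_2)}$.
\end{lemma}

\begin{proof}
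After a cutoff we may assume that all three functions have compact support. The integral $I(f_0,f_1,f_2)$ is then alternating, by integration by parts. Let $2/3<\beta\le\alpha$ and $\|f_i\|_{0,\beta}\le1$. The mollifications $f_i^k$ at scale $2^{-k}$ satisfy
$$
\|f_i^{k+1}-f_i^k\|_0\le C2^{-k\beta},\qquad\|\nabla f_i^k\|_0\le C2^{k(1-\beta)} .
$$
The difference $I(f^{k+1}_0,f^{k+1}_1,f^{k+1}_2)-I(f_0^k,f_1^k,f_2^k)$ is a sum of three terms, each with one argument $f_i^{k+1}-f_i^k$. Moving that argument to the first place, we bound the term by $C2^{k(2-3\beta)}$. This is summable, so $I$ is bounded with respect to the $C^{0,\beta}$ norms. For $\beta<\alpha$, admissible convergence implies convergence in $C^{0,\beta}$. The lemma follows.
\end{proof}

Thus the pull-back of a smooth $2$-form by a $C^{0,\alpha}$ map acts on $C^{0,\alpha}_c(\Omega)$. By approximation, the chain rule, integration by parts, and invariance under orientation preserving $C^1$ diffeomorphisms remain valid. For $F\in C^{0,\alpha}(\Omega,\R^2)$ we write $J(F)[\psi]:=\int\psi\,dF^1\wedge dF^2$. Mollifying $v\in C^{1,\alpha}(\Omega)$, we find for the maps \eqref{Fdelta}
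\begin{equation}\label{Jdelta}
J(F_\delta)=\Det D^2v+\delta^2 .
\end{equation}

For the rest of this section, $F\in C^{0,\alpha}(\Omega,\R^2)$ and the distribution $J(F)$ is a signed Radon measure $\m$. Mollifying $\psi$ shows that $J(F)[\psi]=\int\psi\,d\m$ for all $\psi\in C^{0,\alpha}_c(\Omega)$. For an open set $V\Subset\Omega$ and $g\in C^\infty_c(\R^2\setminus F(\partial V))$ we have the degree formula
\begin{equation}\label{deg}
\int_Vg(F)\,d\m=\int_{\R^2}g(y)\deg(F,V,y)\,dy .
\end{equation}
Indeed, the corresponding identity holds for the mollifications $F_k$. The functions $1_V\,g(F_k)$ converge admissibly to $1_V\,g(F)$, and the degrees on the support of $g$ eventually agree.

\subsection{Comparing two scales in the target}

Fix a radial $\phi\in C_c^\infty(B_2)$ with $\phi\ge0$, $\int\phi=1$ and $\phi>0$ on $\overline B_1$. Let $\phi_\rho:=\rho^{-2}\phi(\cdot/\rho)$.

\begin{lemma}\label{scales}
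Let $V\Subset\Omega$ be open, $\chi\in C_c^\infty(V)$, and $M_\rho(y):=\int\chi\,\phi_\rho(F-y)\,d\m$. There is $C=C(F,V,\chi)$ such that, for all small $\rho$ and all $y\in\R^2$,
$$
|M_\rho(y)-M_{2\rho}(y)|\le C\rho^{-1/\alpha}\,\big|\{x\in V:\ |F(x)-y|\le5\rho\}\big| .
$$
\end{lemma}

\begin{proof}
The function $\phi_1-\phi_2$ has integral zero. Hence $(\phi_1-\phi_2)\,dy_1\wedge dy_2=db$ for a smooth form $b=\sum_j b_j\,dy_j$ supported in $B_4$. With $\tilde F=(F-y)/\rho$,
$$
M_\rho(y)-M_{2\rho}(y)=\int\chi\,\tilde F^*db=-\sum_j\int b_j(\tilde F)\,d\chi\wedge d\tilde F^j .
$$
Let $\ell=c\rho^{1/\alpha}$, with $c$ so small that $\tilde F$ oscillates by at most $1$ on disks of radius $2\ell$ in $V$. Insert a partition of unity $\zeta((x-x_k)/\ell)$, where $x_k\in\ell\mathbb Z^2$ and $\zeta\in C^\infty_c(B_1)$. The $k$th term vanishes unless $B_\ell(x_k)$ meets both the support of $\chi$ and the set $\{|\tilde F|\le4\}$. In that case $B_{2\ell}(x_k)\subset V\cap\{|\tilde F|\le5\}$. So there are at most $C\ell^{-2}|V\cap\{|\tilde F|\le5\}|$ nonzero terms.

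Rescale $B_{2\ell}(x_k)$ to $B_2$. Then $\tilde F$ and $\zeta\,b_j(\tilde F)$ have bounded $C^{0,\alpha}$ norms, while $\chi-\chi(x_k)$ has norm at most $C\ell$. By Lemma \ref{tri} each term is at most $C\ell$.
\end{proof}

\begin{corollary}\label{rect}
For every open rectangle $R\Subset\Omega$ we have $\m(R)=\int_{\R^2}\deg(F,R,y)\,dy$.
\end{corollary}

\begin{proof}
Integrating Lemma \ref{scales} in $y$ gives $\|M_\rho-M_{2\rho}\|_{L^1}\le C\rho^{2-1/\alpha}$. So the mollifications $M_{2^{-k}}$ of the measure $F_\#(\chi\m)$ converge in $L^1$, and this measure is absolutely continuous. Since $\chi$ is arbitrary, $|\m|(F^{-1}(Z))=0$ for every Borel null set $Z$. The compact set $F(\partial R)$ is null, because its dimension is at most $1/\alpha<2$. On its complement, \eqref{deg} says that $F_\#(\m\res R)=\deg(F,R,y)\,dy$.
\end{proof}

\begin{proposition}\label{discrete}
If $\m\ge c_0\,dx$ with $c_0>0$, then every point of $\Omega$ is isolated in its fiber and has index at least $1$.
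\end{proposition}

\begin{proof}
Consider the fiber over $y$, and let $a_V(\rho):=|V\cap\{|F-y|\le\rho\}|$. Call $s\ge0$ \emph{attained} if $a_V(\rho)=O(\rho^s)$ as $\rho\to0$ for all $V\Subset\Omega$. Clearly $0$ is attained.

Suppose that $s<1/\alpha$ is attained. Given $V'\Subset V\Subset\Omega$, choose $0\le\chi\in C^\infty_c(V)$ equal to $1$ on $V'$. Summing Lemma \ref{scales} over dyadic scales gives $M_\rho(y)=O(\rho^{s-1/\alpha})$. The lower bound on $\m$ gives $a_{V'}(\rho)\le C\rho^2M_\rho(y)$. Hence $s+2-1/\alpha$ is attained. By iteration every $s<2$ is attained.

If the fiber contained a continuum with more than one point, then $\{|F-y|\le\rho\}$ would contain its $c\rho^{1/\alpha}$-neighborhood. This has area at least $c'\rho^{1/\alpha}$, which is impossible because $1/\alpha<2$. So the fiber is totally disconnected, and each of its points has an open neighborhood $V\Subset\Omega$ with $y\notin F(\partial V)$.

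For any such $V$, formula \eqref{deg} with $g=\phi_\rho(\cdot-y)$ and small $\rho$ shows that $\deg(F,V,y)\ge1$. If the compact set $V\cap F^{-1}(y)$ has at least $k$ points, it splits into $k$ disjoint nonempty compact sets. Additivity then gives $\deg(F,V,y)\ge k$. Hence $V\cap F^{-1}(y)$ is finite, and both claims follow.
\end{proof}

\section{The very weak Monge--Amp\`ere equation: A proof of Theorem \ref{MA}}\label{sec:MA}

Here $v\in C^{1,\alpha}(\Omega)$, $\mu=\Det D^2v$, and $F_\delta$ is given by \eqref{Fdelta}. A distribution that is bounded below is a Radon measure, so Section \ref{sec:tool} applies to every $F_\delta$.

\subsection{Simultaneous injectivity}

We use a consequence of Bendixson's index formula \cite[Chapter VII, Section 9]{Ha}. \emph{If a planar $C^1$ vector field has an isolated zero of index at least $2$, then every neighborhood of the zero contains a nonconstant orbit that tends to the zero in both time directions.} The two ways of excluding such orbits in Step 1 below are classical.

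\begin{proposition}\label{inj}
Let $D\subset\R$ be closed, and suppose that $\mu+\delta^2\ge c_0>0$ for all $\delta\in D$. Then each $x_0\in\Omega$ has a neighborhood on which all the maps $F_\delta$, $\delta\in D$, are injective.
\end{proposition}

\begin{proof}
\emph{Step 1. For $\delta\in D$, the index of $F_\delta$ is $1$ at every point.}

By \eqref{Jdelta} and Proposition \ref{discrete} the index is defined and positive. Suppose that it is at least $2$ somewhere. After a translation and the subtraction of a linear function from $v$, the point is $0$ and is the only zero of $F_\delta$ in a disk $B$. Mollifying with a partition of unity, choose $\tilde v\in C^\infty(B\setminus\{0\})$ with
$$
|\tilde v-v|+|\nabla\tilde v-\nabla v|<\tfrac12|F_\delta|\quad\text{on }B\setminus\{0\}.
$$
Put $X=\nabla\tilde v$ if $\delta=0$, and $X=(\nabla\tilde v+\delta x^\perp)^\perp$ otherwise. Both $\tilde v$ and $X$ extend continuously to $0$, where $X$ has an isolated zero with the same index as $F_\delta$. Multiplying $X$ by a positive function that decays fast enough at $0$ produces a $C^1$ field with the same orbits in $B\setminus\{0\}$. Hence $X$ has an orbit in $B\setminus\{0\}$ with both ends at $0$.

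If $\delta=0$ this is impossible, because $\tilde v$ increases strictly along orbits. If $\delta\ne0$, the orbit and the origin bound a Jordan domain $U\subset B$. The field $X$ is tangent to $\partial U\setminus\{0\}$, and $\operatorname{div}X=-2\delta$. Let $\zeta_\e$ be a cutoff that vanishes on $B_\e$, equals $1$ off $B_{2\e}$, and satisfies $|\nabla\zeta_\e|\le C/\e$. Then
$$
0=\int_U\operatorname{div}(\zeta_\e X)=-2\delta|U|+O(\e),
$$
which is again a contradiction.

\smallskip
\emph{Step 2. Uniformity in $\delta$.}

By Step 1, for a disk $B\Subset\Omega$ and $y\notin F_\delta(\partial B)$, the number of preimages of $y$ in $B$ equals $\deg(F_\delta,B,y)$.

Take first $B=B_r(x_0)$ and $|\delta|r>4\sup_B|\nabla v|$. For $x\in B_{r/2}(x_0)$ and $z\in\partial B$ we have $|\nabla v(z)-\nabla v(x)|<|\delta(z-x)^\perp|$. Hence $\deg(F_\delta,B,F_\delta(x))=1$, and $F_\delta$ is injective on $B_{r/2}(x_0)$.

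The remaining values $\delta_0\in D$ form a compact set. For each of them, a small disk $B$ about $x_0$ satisfies $\deg(F_{\delta_0},B,F_{\delta_0}(x_0))=1$. This identity persists for $(\delta,x)$ near $(\delta_0,x_0)$. So the maps $F_\delta$ with $\delta\in D$ near $\delta_0$ are injective on a common neighborhood of $x_0$. A finite subcover finishes the proof.
\end{proof}

\subsection{Finiteness of $\nu$}

Fix $\Lambda>\lambda$. Let $V$ be a neighborhood given by Proposition \ref{inj} for $D=\{|\delta|\ge\Lambda\}$, and put $w:=-\Lambda^{-1}(\nabla v)^\perp$. For $0<|t|\le1$ and $\delta=\Lambda/t$,
$$
G_t(x)=x+t\,w(x)=-\delta^{-1}F_\delta(x)^\perp .
$$
So Theorem \ref{segments} applies on every open set $U\Subset V$. The open set $F_\delta(U)$ misses $F_\delta(\partial U)$, and the degree equals $1$ on it. Hence \eqref{deg} and \eqref{Jdelta} give $|F_\delta(U)|=\mu(U)+\delta^2|U|$. Taking $\delta=\pm2\Lambda$, we obtain
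\begin{equation}\label{image}
|\nabla v(U)|=\Lambda^2|w(U)|\le C\big(\Lambda^2|U|+|\mu|(U)\big).
\end{equation}
By outer regularity, \eqref{image} holds for all Borel sets $A\Subset V$ in place of $U$.

Let $Q$ run over the half-open dyadic squares of side $2^{-k}$. The functions $\sum_Q1_{\nabla v(A\cap Q)}(y)$ increase to $\#(A\cap(\nabla v)^{-1}(y))$ as $k\to\infty$. So the bound \eqref{image} also holds for $\nu(A)$. The sets $V$ cover $\Omega$, and letting $\Lambda\downarrow\lambda$ gives
\begin{equation}\label{nubound}
\nu\le C(\lambda^2dx+|\mu|)\quad\text{on }\Omega .
\end{equation}

\subsection{The decomposition of $\nu$}

By \eqref{nubound}, almost every fiber of $\nabla v$ is locally finite. So $\nu$ is concentrated on $\bigcup_kI_k$. For a disk $B\Subset\Omega$ with rational center and radius, let $I_{k,B}$ be the set of $x\in B$ that are the only point of their fiber in $\overline B$ and satisfy $\deg(\nabla v,B,\nabla v(x))=k$. These are $G_\delta$ sets, and $I_k=\bigcup_BI_{k,B}$. Hence $I_k$ is a Borel set.

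For $|k|\ge2$ the set $\nabla v(I_{k,B})$ is discrete. This is classical (see \cite{RR}), and we recall the reason. Suppose that $y\ne y'$ belong to it and lie in a disk that misses $\nabla v(\partial B)$. Let $a,b$ be the standard generators of the free group $\pi_1(\R^2\setminus\{y,y'\})$. The loop $\nabla v|_{\partial B}$ is conjugate to $(ab)^k$. Since $y$ and $y'$ each have exactly one preimage in $B$, the loop is also a product of a conjugate of $a^k$ and a conjugate of $b^k$. Then $ab$ has finite order in $\mathbb Z_{|k|}*\mathbb Z_{|k|}$, which is false.

Consequently $\nu(I_k)=0$ for $|k|\ge2$. For almost every $y$, the degree of $\nabla v$ on a rectangle $R\Subset\Omega$ is the sum of the indices of the preimages of $y$. Corollary \ref{rect} therefore gives
$$
\mu(R)=\nu(R\cap I_1)-\nu(R\cap I_{-1}).
$$
Thus $\mu=\nu\res I_1-\nu\res I_{-1}$, and this is the Jordan decomposition of $\mu$. In particular $|\mu|(I_0)=0$, so \eqref{nubound} yields $\nu\res I_0\le C\lambda^2dx$. Theorem \ref{MA} is proved. \qed

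\section{Bounded extrinsic curvature: A proof of Theorem \ref{main}}\label{sec:main}

\subsection{The Gauss equation}

We work in an oriented isothermal chart $\Omega$. There $\partial_iu=e^he_i$, where $(e_1,e_2,n)$ is a positive orthonormal frame, and $h,e_1,e_2,n$ are of class $C^{0,\alpha}$. Let $\vol$ be the area form of $\Sph$. The distributional forms $-e^he_i\cdot dn$ are the rows of the weak second fundamental form of \cite{DP}, and the next statement is its Gauss equation. Versions for more regular metrics are in \cite{CDS,DP,Pa}, and moving frames are used for this purpose in \cite{NN}.

\begin{proposition}\label{gausseq}
For all $\psi\in C_c^\infty(\Omega)$ we have $\omega[\psi]=\int\psi\,n^*\vol$.
\end{proposition}

\begin{proof}
Consider first an arbitrary smooth function $h$ and an arbitrary smooth positive orthonormal frame $(e_1,e_2,n)$. Put $\theta:=e^h(e_1dx_1+e_2dx_2)$ and write $d\theta=Q\,dx_1\wedge dx_2$. Then
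$$
e^{-h}Q\cdot e_1=e_1\cdot\partial_1e_2-\partial_2h,\qquad e^{-h}Q\cdot e_2=e_1\cdot\partial_2e_2+\partial_1h .
$$
Moreover $d(e_1\cdot de_2)=(e_1\cdot dn)\wedge(e_2\cdot dn)=n^*\vol$. Integrating by parts, we get
\begin{equation}\label{frame}
\int\psi\,n^*\vol=-\int h\,\Delta\psi\,dx+\int e^{-h}(\partial_2\psi\,e_1-\partial_1\psi\,e_2)\cdot d\theta .
\end{equation}
Now mollify the data of $u$, and project the mollified frame to $SO(3)$. These approximations converge admissibly, so \eqref{frame} holds for the data of $u$ by Lemma \ref{tri}. For these data $\theta=du$. Hence $\int f\cdot d\theta=0$ for every $f\in C_c^{0,\alpha}(\Omega,\R^3)$, as one sees by mollifying $u$. So the last term in \eqref{frame} vanishes.
\end{proof}

\subsection{Passing to a graph}

Suppose that $u=(\Psi,v\circ\Psi)$, where $\Psi$ is an orientation preserving $C^{1,\alpha}$ diffeomorphism of planar domains and $v\in C^{1,\alpha}$. Write $b:=(1+|\nabla v|^2)^{1/2}$. Then $n=P\circ\nabla v\circ\Psi$, where
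$$
P(y):=\frac{(-y,1)}{\sqrt{1+|y|^2}},\qquad P^*\vol=(1+|y|^2)^{-3/2}\,dy_1\wedge dy_2 .
$$
Since $P$ is an orientation preserving embedding,
\begin{equation}\label{dict}
\Psi(I_k(n))=I_k(\nabla v),\qquad\Psi_\#\sigma=b^{-3}\nu,\qquad\Psi_\#\area=b\,dx .
\end{equation}

\begin{corollary}\label{graph}
The distribution $\omega$ is a Radon measure if and only if $\Det D^2v$ is one. In that case $\Det D^2v=b^3\,\Psi_\#\omega$.
\end{corollary}

\begin{proof}
Proposition \ref{gausseq}, the chain rule and the change of variables $\Psi$ give
$$
\omega[\psi]=J(\nabla v)\big[b^{-3}\,\psi\circ\Psi^{-1}\big]\qquad(\psi\in C^\infty_c).
$$
If $J(\nabla v)$ is a measure, this is the claim. If $\omega$ is a measure, the identity extends to $\psi\in C_c^{0,\alpha}$ by mollification. We then take $\psi=(b^3\tilde\psi)\circ\Psi$ with $\tilde\psi\in C_c^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
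The statement is local. Near any point, after a rotation of $\R^3$, the immersion has the above form with $b\le2$. By Corollary \ref{graph} and \eqref{dict},
$$
\Det D^2v\ge-\kappa b^4\ge-16\kappa .
$$
Theorem \ref{MA}, translated by Corollary \ref{graph} and \eqref{dict}, shows that $\sigma$ is locally finite, is concentrated on $I_1(n)\cup I_0(n)\cup I_{-1}(n)$, and satisfies \eqref{decomp}.

Now let $\omega^-=k\,\area$, with $k\ge0$ continuous at almost every point. By \eqref{decomp} we have $\omega^-(I_0(n))=0$, so $k=0$ almost everywhere on $I_0(n)$. Given $\e>0$, it follows that $I_0(n)$ lies in the interior $U_\e$ of $\{k<\e\}$, up to a set of area zero. By \eqref{decomp} this exceptional set is $\sigma$-null. On $U_\e$ we may apply \eqref{decomp} with $\kappa=\e$. Hence $\sigma\res I_0(n)\le C\e\,\area$ for every $\e>0$, and $\sigma=|\omega|$.
\end{proof}

\section{Unbounded extrinsic curvature: A proof of Theorem \ref{example}}\label{sec:ex}

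We superpose copies of the saddle $x_1x_2$ on nested thin rectangles, which are alternately horizontal and vertical. The gradient image of each generation is a comb whose teeth are perpendicular to those of the previous one. Filling a square by such a tree is the idea behind the examples of Kaufman \cite{Ka} and of Mal\'y and Martio \cite{MM}. The saddle lets us do this with a gradient. Its pure second derivatives vanish, so a very thin axis-parallel bump can be added to it at little cost in the determinant.

\subsection{The rectangles}

By the assumption on $p$ we can choose $q>1$ and $\gamma>0$ with
$$
2p-1<q,\qquad \alpha q(1+\gamma)<1 .
$$
Put $\rho_j:=\rho_0^{\,q^j}$, $m_j:=\rho_j^{-\gamma}$ and $L_j:=\rho_j/m_j$. Take $\rho_0$ so small that $\rho_{j+1}\le\rho_j/2$ and $m_{j+1}\ge20\,m_j$ for all $j\ge0$. Let $\mathbf e_j=(1,0)$ for even $j$ and $\mathbf e_j=(0,1)$ for odd $j$. Write $[a,b]_j:=\{s\mathbf e_j+t\mathbf e_{j+1}:|s|\le a,\ |t|\le b\}$, and set
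$$
R_j:=[2L_j,4L_{j+1}]_j,\qquad T_j:=[\rho_j,\rho_{j+1}]_j .
$$
We define finite sets of centers. Let $\mathcal C_0=\{0\}$. The \emph{children} of $z\in\mathcal C_j$ are the points
$$
z+k\,\frac{\rho_{j+2}}{m_j}\,\mathbf e_j,\qquad k\in\mathbb Z,\quad|k|\le\frac{\rho_j}{\rho_{j+2}}+1,
$$
and $\mathcal C_{j+1}$ is the set of all these children. We have $2R_{j+1}=[8L_{j+2},4L_{j+1}]_j$ and $16L_{j+2}<\rho_{j+2}/m_j\le L_j/4$. So, as $z'$ runs over the children of $z$, the rectangles $z'+2R_{j+1}$ are disjoint and lie in $z+R_j$. Each $z\in\mathcal C_j$ has at most $5\rho_j/\rho_{j+2}$ children. Therefore $\#\mathcal C_j\le5^j/(\rho_j\rho_{j+1})$, and
\begin{equation}\label{areaj}
|\mathcal C_j+2R_j|\le\frac{C\,5^j}{m_jm_{j+1}}=C\,5^jm_j^{-1-q}.
\end{equation}

\subsection{The function}

Fix $\vartheta\in C_c^\infty(-2,2)$ with $\vartheta(t)=t$ on $[-1,1]$. If $R_j=[-a,a]\times[-b,b]$, let $s_j(x):=ab\,\vartheta(x_1/a)\,\vartheta(x_2/b)$. This function is supported in $2R_j$ and equals $x_1x_2$ on $R_j$. It satisfies
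\begin{equation}\label{bump}
|\nabla s_j|\le CL_j,\qquad|\nabla^2s_j|\le C\frac{L_j}{L_{j+1}},\qquad|\partial_{12}s_j|+|\partial_{11}s_j\,\partial_{22}s_j|\le C .
\end{equation}
Starting from $v_{-1}=0$ and $m_{-1}=0$, define
$$
v_j:=v_{j-1}+(m_j-m_{j-1})\sum_{z\in\mathcal C_j}s_j(\cdot-z).
$$
By induction, $v_j-m_jx_1x_2$ is affine on $z+R_j$ for each $z\in\mathcal C_j$.

The first two bounds in \eqref{bump} and interpolation give
$$
\|\nabla v_j-\nabla v_{j-1}\|_{0,\alpha}\le C\rho_jL_{j+1}^{-\alpha}=C\rho_j^{\,1-\alpha q(1+\gamma)} .
$$
So $v_j$ converges in $C^{1,\alpha}$ to a function $v$ supported in $2R_0$.

On $\mathcal C_j+2R_j$ we have $\partial_{11}v_{j-1}=\partial_{22}v_{j-1}=0$ and $\partial_{12}v_{j-1}=m_{j-1}$. By the last bound in \eqref{bump}, $|\det\nabla^2v_j|\le Cm_j^2$ there. Elsewhere $v_j=v_{j-1}$. Hence \eqref{areaj} gives
$$
\|\det\nabla^2v_j-\det\nabla^2v_{j-1}\|_{L^p}^p\le C\,5^jm_j^{\,2p-1-q} .
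$$
The right side decays faster than any exponential. So $\det\nabla^2v_j$ converges in $L^p$, and its limit is $\Det D^2v$. By Corollary \ref{graph} and \eqref{dict}, the graph of $v$ has $\omega=K\,\area$ with
$$
K=(1+|\nabla v|^2)^{-2}\,\Det D^2v\in L^p .
$$

\subsection{The fibers}

Let $Y_j:=(\partial_2v_j,\partial_1v_j)$ and $Y:=(\partial_2v,\partial_1v)$. For $z\in\mathcal C_j$ we have $Y_j(x)=Y_j(z)+m_j(x-z)$ on $z+R_j$. Since $\nabla s_{j+1}(0)=0$, the $k$th child $z'$ of $z$ satisfies
$$
Y_{j+1}(z')=Y_j(z')=Y_j(z)+k\rho_{j+2}\,\mathbf e_j .
$$
Now $T_{j+1}=[\rho_{j+2},\rho_{j+1}]_j$. Hence every point of $Y_j(z)+T_j$ lies in $Y_{j+1}(z')+T_{j+1}$ for at least two children $z'$ of $z$.

Fix $y\in T_0$. As $Y_0(0)=0$, there are uncountably many sequences $(z_j)$ with $z_0=0$ such that $z_{j+1}$ is a child of $z_j$ and $y\in Y_j(z_j)+T_j$ for all $j$. For each of them the rectangles $z_j+R_j$ decrease to a point $x$, and $Y(x)=\lim Y_j(z_j)=y$. Rectangles of one generation are disjoint, so different sequences give different points. Thus $Y$ takes every value in $T_0$ uncountably many times on $R_0$. The Gauss map is the composition of $Y$ with an embedding, and Theorem \ref{example} follows. \qed

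\appendix
\renewcommand{\thesection}{\Roman{section}}

\section{Convexity for a positive right hand side}\label{app}

The next statement was announced in \cite[Theorem 1.4]{LP} for positive Dini continuous data. Pakzad \cite{Pa} reports a gap in the intended proof, and settles the case $\Omega=\R^2$. The $W^{2,2}$ analogue is due to \v Sver\'ak \cite{Sv}. For related work on surfaces of positive curvature see \cite{BS,CDS}.

\begin{proposition}
Let $\Omega\subset\R^2$ be open and connected, and let $v\in C^{1,\alpha}(\Omega)$. Assume that $\mu=\Det D^2v$ is locally bounded below by positive constants. Then $v$ or $-v$ is locally strictly convex, and is an Alexandrov solution of $\det\nabla^2v=\mu$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{inj} locally with $D=\R$. Each point is then the center of a disk $B$ on which every $F_\delta$ is injective. For distinct $x,x'\in B$ it follows that
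$$
(\nabla v(x)-\nabla v(x'))\cdot(x-x')\ne0,
$$
since otherwise $F_\delta(x)=F_\delta(x')$ for some $\delta$. The set of such pairs is connected, so this expression has one sign. Hence $v$ is strictly convex or strictly concave on $B$. As $\Omega$ is connected, the same alternative holds near every point.

In particular $\nabla v$ is injective on each convex open subset of $\Omega$. For Borel subsets $A$ of such a set, Theorem \ref{MA} with $\lambda=0$ gives $|\nabla v(A)|=\nu(A)=\mu(A)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo1} Yu.~F. Borisov, \emph{On the connection between the spatial form of smooth surfaces and their intrinsic geometry}, Vestnik Leningrad. Univ. \textbf{14} (1959), no.~13, 20--26.

\bibitem{Bo2} Yu.~F. Borisov, \emph{Irregular $C^{1,\beta}$-surfaces with an analytic metric}, Sibirsk. Mat. Zh. \textbf{45} (2004), 25--61.

\bibitem{BS} Yu.~F. Borisov and S.~Z. Shefel', \emph{Surfaces with bounded extrinsic curvature and positive Gauss curvature}, Dokl. Akad. Nauk SSSR \textbf{200} (1971), 259--261.

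\bibitem{BN} H. Brezis and H.-M. Nguyen, \emph{The Jacobian determinant revisited}, Invent. Math. \textbf{185} (2011), 17--54.

\bibitem{CG} L.~A. Caffarelli and C.~E. Guti\'errez, \emph{Real analysis related to the Monge--Amp\`ere equation}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1075--1092.

\bibitem{CHI} W. Cao, J. Hirsch and D. Inauen, \emph{A Nash--Kuiper theorem for isometric immersions beyond Borisov's exponent}, arXiv:2503.13867.

\bibitem{Ch} S.-S. Chern, \emph{An elementary proof of the existence of isothermal parameters on a surface}, Proc. Amer. Math. Soc. \textbf{6} (1955), 771--782.

\bibitem{CDS} S. Conti, C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{$h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings}, in: Nonlinear Partial Differential Equations, Abel Symp. 7, Springer, 2012, 83--116.

\bibitem{DP} C. De Lellis and M.~R. Pakzad, \emph{The geometry of $C^{1,\alpha}$ flat isometric immersions}, Proc. Roy. Soc. Edinburgh Sect. A (2024).

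\bibitem{GO} P. Gladbach and H. Olbermann, \emph{Coarea formulae and chain rules for the Jacobian determinant in fractional Sobolev spaces}, J. Funct. Anal. \textbf{278} (2020).

\bibitem{Ha} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, 1964.

\bibitem{Ka} R. Kaufman, \emph{A singular map of a cube onto a square}, J. Differential Geom. \textbf{14} (1979), 593--594.

\bibitem{Ki} B. Kirchheim, \emph{Rigidity and geometry of microstructures}, Habilitation thesis, Universit\"at Leipzig.

\bibitem{Ku} N.~H. Kuiper, \emph{On $C^1$-isometric imbeddings I, II}, Proc. Kon. Acad. Wet. Amsterdam A \textbf{58} (1955), 545--556, 683--689.

\bibitem{LP} M. Lewicka and M.~R. Pakzad, \emph{Convex integration for the Monge--Amp\`ere equation in two dimensions}, Anal. PDE \textbf{10} (2017), 695--727; arXiv:1508.01362.

\bibitem{LPS} S. Li, M.~R. Pakzad and A. Schikorra, \emph{Fractional Sobolev isometric immersions of planar domains}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (2024).

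\bibitem{MM} J. Mal\'y and O. Martio, \emph{Lusin's condition (N) and mappings of the class $W^{1,n}$}, J. Reine Angew. Math. \textbf{458} (1995), 19--36.

\bibitem{Na} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. \textbf{60} (1954), 383--396.

\bibitem{NN} I. Newell and L. Nguyen, \emph{Cartan's and Gauss's equations and rigidity theorems for isometric embeddings in low Sobolev regularity}, arXiv:2607.02412.

\bibitem{Pa} M.~R. Pakzad, \emph{Convexity of weakly regular surfaces of distributional nonnegative intrinsic curvature}, J. Funct. Anal. (2024); arXiv:2206.09224.

\bibitem{Po} A.~V. Pogorelov, \emph{Extrinsic Geometry of Convex Surfaces}, Transl. Math. Monogr. 35, Amer. Math. Soc., 1973.

\bibitem{RR} T. Rad\'o and P.~V. Reichelderfer, \emph{Continuous Transformations in Analysis}, Springer, 1955.

\bibitem{Re} Yu.~G. Reshetnyak, \emph{Two-dimensional manifolds of bounded curvature}, in: Geometry IV, Encyclopaedia Math. Sci. 70, Springer, 1993.

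\bibitem{Sv} V. \v Sver\'ak, \emph{On regularity for the Monge--Amp\`ere equation without convexity assumptions}, preprint, Heriot-Watt University, 1991.

\bibitem{Zu} R. Z\"ust, \emph{Integration of H\"older forms and currents in snowflake spaces}, Calc. Var. Partial Differential Equations \textbf{40} (2011), 99--124.

\end{thebibliography}

\end{document}
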